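\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Coro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\title[The rate of equidistribution of Dedekind sums]{The rate of equidistribution mod 1 of generalized Dedekind sums}
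\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Vardi and Burrin, every positive multiple $k\cS$ of the Dedekind symbol of a non-cocompact lattice in $\SL(2,\R)$ is equidistributed mod 1. We prove that the discrepancy over denominators up to $X$ is always $o(1/\log X)$, and that this is optimal. For congruence groups and groups of genus zero the optimal bound is $o(1/\log^2X)$. For the classical Dedekind sums we find the exact power of $\log X$ for every irrational $k$. In particular, their discrepancy is $(\log X)^{-3+o(1)}$ when $k$ is an algebraic irrational, and it decays like a power of $X$ only when $k$ is rational.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about the speed at which real multiples of the Dedekind sums
$$
s(a;c)\ =\ \sum_{n=1}^{c-1}\Big(\frac nc-\frac12\Big)\Big(\Big\{\frac{na}{c}\Big\}-\frac12\Big)\qquad((a,c)=1),
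$$
and of their analogues for Fuchsian groups, become uniformly distributed mod 1. We write $\{x\}$ for the fractional part, $e(x)=e^{2\pi ix}$, and $z=x+iy$.

Let $\Gamma<\SL(2,\R)$ be a lattice with a cusp at infinity, normalized so that $\Gamma_\infty=\pm\bsm1&\Z\\&1\esm$. Let $V$ be its covolume and put $\kappa=V/4\pi$. Kronecker's limit formula attaches to the cusp a nowhere vanishing holomorphic function $f$ on $\h$ such that
\begin{gather*}
\log f(z)\ =\ 2\pi i\kappa z+\ell(z),\qquad \ell(z)\ =\ \sum_{n\geq1}b_ne(nz),\\
\log f(\gamma z)-\log f(z)\ =\ \log(cz+d)+2\pi i\psi(\gamma)\qquad\big(\gamma=\bsm a&b\\c&d\esm\in\Gamma\big).
\end{gather*}
Here $\psi$ is real-valued and $\arg(cz+d)\in(-\pi,\pi]$. Burrin \cite{Bu1} defines the \emph{Dedekind symbol}
$$
\cS(\gamma)\ =\ \kappa\,\frac{a+d}{c}-\psi(\gamma)-\frac14\qquad(c>0),
$$
which depends only on $\Gamma_\infty\gamma\Gamma_\infty$. For $\SL(2,\Z)$ one has $f=\eta^2$ and $\cS(\gamma)=s(a;c)$.

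Let $\pi(X)$ be the number of double cosets with $0<c\le X$. For $k>0$, the discrepancy of $k\cS$ is
$$
D_k(X)\ =\ \sup_{I}\left|\frac{\#\{\Gamma_\infty\gamma\Gamma_\infty:\ 0<c\leq X,\ \{k\cS(\gamma)\}\in I\}}{\pi(X)}-|I|\right|,
$$
where $I$ runs over the subintervals of $[0,1)$. Vardi \cite{Va1} proved that $D_k(X)\to0$ for the modular group; see \cite{My,BS} for extensions and \cite{Br2} for Hecke groups. The main theorem of \cite{Bu1} is that $D_k(X)\to0$ for every $\Gamma$ and every $k$.

The proofs in \cite{Va1,Bu1} identify each Weyl sum with a sum of Kloosterman sums, in which the theorem of Goldfeld and Sarnak \cite{GS} saves a power of $X$. The power depends on the frequency, so no rate follows. In \cite[Thm.~4.1]{Bu2} an error term $O(X^{-2/3+\eps})$ is stated for $k=1$, smooth test functions and all lattices. The argument there omits the contribution of small eigenvalues, and we give counterexamples in Section \ref{sec:sharp}. The rate that holds in general is logarithmic.

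\begin{Thm}\label{T1}
Let $\Gamma$ be any lattice as above and let $k>0$.
\begin{enumerate}
\item If $k$ and all values of $\psi$ are rational, then $D_k(X)\ll X^{-\theta}$ for some $\theta>0$.
\item In all cases, $D_k(X)=o(1/\log X)$.
\end{enumerate}
\end{Thm}

Part (1) is what one expects from \cite{GS}, and is included for comparison. Part (2) is best possible.

\begin{Thm}\label{T2}
For every positive function $\omega(X)\to0$ there is a lattice $\Gamma$, of genus one with three cusps, for which $D_1(X)\neq O(\omega(X)/\log X)$.
\end{Thm}

The function $\psi$ is rational-valued for all congruence subgroups of $\SL(2,\Z)$ and all groups of genus zero \cite[Thm.~2]{Bu3}. In that case the rate is governed by rational approximations to $k$ from below. For irrational $k$ put
$$
\tau(k)\ =\ \limsup_{q\to\infty}\frac{\log(1/\{qk\})}{\log q}\ \in[1,\infty],\qquad
\beta(k)\ =\ \liminf_{X\to\infty}\frac{\log(1/D_k(X))}{\log\log X}.
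$$
Thus $\beta(k)$ is the supremum of all $\beta$ with $D_k(X)\ll(\log X)^{-\beta}$.

\begin{Thm}\label{T3}
Suppose that $\psi$ is rational-valued.
\begin{enumerate}
\item For every irrational $k>0$ we have $D_k(X)=o(1/\log^2X)$ and $\beta(k)\geq2+1/\tau(k)$.
\item If $\tau(k)>1$, then $\beta(k)=2+1/\tau(k)$. For every positive function $\omega(X)\to0$ there is a $k$ with $D_k(X)\ne O(\omega(X)/\log^2X)$.
\item For almost every $k$ we have $\limsup D_k(X)\log^3X>0$ and $\beta(k)=3$.
\end{enumerate}
\end{Thm}

This leaves out a null set of $k$ with $\tau(k)=1$, which may contain numbers such as $\sqrt2$. For the classical sums we can treat every $k$.

\begin{Thm}\label{T4}
Let $\Gamma=\SL(2,\Z)$. For every irrational $k>0$,
$$
\beta(k)\ =\ 2+\frac1{\tau(k)}.
$$
If $\tau(k)=\tau(-k)=1$, then $D_k(X)=(\log X)^{-3+o(1)}$ as $X\to\infty$.
\end{Thm}

Together with Theorem \ref{T1} and Roth's theorem, this gives the following.

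\begin{Coro}
The discrepancy mod 1 of the numbers $k\,s(a;c)$, with $0\le a<c\leq X$ and $(a,c)=1$, is $O(X^{-\theta})$ for some $\theta>0$ if and only if $k$ is rational. It is $(\log X)^{-3+o(1)}$ for almost every $k$ and for every algebraic irrational $k$.
\end{Coro}

We do not know whether Theorem \ref{T4} holds for all lattices with rational $\psi$. Nor do we determine the rate for an individual lattice with irrational $\psi$.

The logarithms arise as follows. The Weyl sum of frequency $t$ is dominated by the lowest eigenfunction of a Laplacian twisted by the multiplier $e(t\psi)$. When this multiplier is nearly trivial, the sum decays very slowly in $X$. But the eigenfunction is then nearly constant, so the Fourier coefficient in front of the main term is small. The rate comes from the balance between these two effects.

The lowest eigenvalue in small weight also underlies Vardi's Cauchy law \cite{Va2}. Bruggeman \cite{Br1,Br2} studied Dedekind sums by letting the weight vary, and perturbation by characters goes back to Phillips and Sarnak \cite{PS}. A comparable dependence on Diophantine approximation is known for random walks on the circle \cite{BB}. Our main task is to bound the Fourier coefficients from above and below while the index and the multiplier vary together.

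\section{Preliminaries}

This section collects estimates for $f$ and for the twisted Laplacians, and derives a formula for the Weyl sums that is uniform in the frequency. Implied constants may depend on $\Gamma$, $k$ and $\eps$. We put $L=\log X$, and call a number dyadic if it is an integral power of $2$.

We use three standard facts. For some $\theta_1>0$,
\begin{equation}\label{count}
\pi(X)\ =\ \frac{X^2}{\pi V}+O(X^{2-\theta_1});
\end{equation}
see \cite{Go} or \cite[\S5]{Bu1}. By \cite[Lm.~2.10]{Iw1}, uniformly in $z$,
\begin{equation}\label{mult}
\#\{\gamma\in\Gamma_\infty\backslash\Gamma:\ \im\gamma z>y_0\}\ \ll\ 1+1/y_0.
\end{equation}
Finally, for an interval $I$ and $F\in C^1(I)$ we have Gallagher's inequality
\begin{equation}\label{gall}
\sup_I|F|^2\ \leq\ \frac1{|I|}\int_I|F|^2+2\int_I|FF'|.
\end{equation}

\subsection*{The function $f$}

The $\Gamma$-invariant function $K=-\log(y^{1/2}|f|)$ is, up to normalization, the Kronecker limit function. At a cusp $\mathfrak b$ with scaling matrix $\sigma_{\mathfrak b}$,
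\begin{equation}\label{K}
K(\sigma_{\mathfrak b}z)\ =\ 2\pi\kappa\,\delta_{\mathfrak b\infty}\,y-\tfrac12\log y+\re g_{\mathfrak b}(e(z)),
\end{equation}
where $g_{\mathfrak b}$ is holomorphic in the unit disc \cite[Thm.~1.1 and (4.7)]{JO}.

We have $\psi(-I)=-\frac12$ and $\psi\bsm1&1\\&1\esm=\kappa$, and $\psi$ is a homomorphism mod $1$. So the group $\Pi\subset\R$ generated by the values of $\psi$ is finitely generated, and $\nu=e(2\psi)$ is a character of $\Gamma/\{\pm I\}$. By Gauss--Bonnet $\kappa$ is rational, and by \eqref{K} $\nu$ is trivial on the stabilizers of cusps not equivalent to $\infty$. Hence the values of $\nu$ on elliptic and parabolic elements are roots of unity of bounded order.

Put $Y(z)=1+\max_{\gamma\in\Gamma}\im\gamma z$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for norms with respect to $x\in[0,1]$ at a fixed height $y$.

\begin{lm}\label{horo}
For $0<y\leq1$ and $R>0$:
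\begin{enumerate}
\item $Y(z)\ll1/y$, and $\{x\in[0,1]:Y(z)>R\}$ has measure $O(1/R)$;
\item $|y\ell'(z)|\ll Y(z)$ and $\re\ell(z)\leq\log(1/y)-2\pi\kappa Y(z)+O(1)$;
\item $\|\ell\|_1\ll\log^2(2/y)$ and $\|\ell\|_2\ll y^{-1/2}$. Also $b_n\ll\log2n$.
\end{enumerate}
\end{lm}

\begin{proof}
The point $z$ is at distance $\log(1/y)$ from $x+i$, so its height in any cusp is $O(1/y)$. For the measure we may assume $R\ge2$. If $\im\gamma z>R-1$, then $0<|c|\ll(Ry)^{-1/2}$ and $|x+d/c|\ll|c|^{-1}(y/R)^{1/2}$. Summing over double cosets with $\pi(X)\ll X^2$ gives (1).

Part (2) follows from \eqref{K}, the bound on the heights, and the identity $\re\ell=-K-\frac12\log y+2\pi\kappa y$.

By (1) and (2), $\|y\ell'\|_1\ll\log(2/y)$ and $\|y\ell'\|_2\ll y^{-1/2}$. The first bound at $y=1/n$ gives $b_n\ll\log 2n$, and integration in $y$ gives the rest of (3).
\end{proof}

\subsection*{The bottom of the spectrum}

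We always write a real number $t$ as
$$
t=2n+w,\qquad n\in\Z,\quad -1<w\leq1 .
$$
Let $\cH_t$ be the Hilbert space of functions with
$$
u(\gamma z)\ =\ e(t\psi(\gamma))\,e^{iw\arg(cz+d)}\,u(z)\qquad(\gamma\in\Gamma)
$$
that are square integrable on $\Gamma\backslash\h$. Its norm is denoted by $\|\cdot\|$. The operator $\Delta=-y^2(\partial_x^2+\partial_y^2)+iwy\partial_x$ is self-adjoint on $\{u\in\cH_t:\Delta u\in\cH_t\}$. With $\nabla=(y\partial_x-iw/2,\ y\partial_y)$ one has
\begin{equation}\label{form}
\langle\Delta u,u\rangle\ =\ \|\nabla u\|^2-\frac{w^2}4\|u\|^2\ \geq\ \frac{|w|}2\Big(1-\frac{|w|}2\Big)\|u\|^2;
\end{equation}
see \cite{Ro}. Fix finitely many generators $\gamma_j$ of $\Gamma$ and put
$$
\delta(t)\ =\ |w|+\max_j|\nu^n(\gamma_j)-1|^2 .
$$
Then $\delta(t-t')\ll\delta(t)+\delta(t')$, and $\delta(t)=0$ if and only if $t\Pi\subset\Z$.

\begin{lm}\label{gap}
There is a $\lambda_*\in(0,\frac1{10})$ such that, for every $t$, the spectrum of $\Delta$ on $\cH_t$ below $\lambda_*$ is empty or consists of one simple eigenvalue $\lambda_t$. In the second case $\lambda_t\gg\delta(t)$.
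\end{lm}

\begin{proof}
Let $\|u\|=1$ and suppose that $\lambda=\langle\Delta u,u\rangle$ is small. By \eqref{form}, $|w|\leq4\lambda$ and $\|\nabla u\|^2\ll\lambda$. The gradient of the invariant function $|u|$ is pointwise at most $|\nabla u|$. By the spectral gap of $\Gamma\backslash\h$, the function $|u|$ is therefore within $O(\sqrt\lambda)$ of $V^{-1/2}$ in $L^2$.

Fix discs $B_0\subset B\subset\h$ with $\gamma_jB_0\subset B$ for all $j$. The ordinary gradient of $u$ has norm $O(\sqrt\lambda)$ in $L^2(B)$. By Poincar\'e's inequality, $u$ is within $O(\sqrt\lambda)$ of its mean $u_B$ in $L^2(B)$. It follows that $|u_B|\asymp1$.

Thus, if $\lambda_*$ is small, the linear form $u\mapsto u_B$ is injective on the spectral subspace of $[0,\lambda_*)$. This subspace has dimension at most one. Comparing $u(\gamma_jz)$ with $u(z)$ on $B_0$ gives $|\nu^n(\gamma_j)-1|\ll\sqrt\lambda+|w|$, and so $\delta(t)\ll\lambda$.
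\end{proof}

When $\lambda_t$ exists we write $\lambda_t=s_t(1-s_t)$ with $\frac34<s_t\leq1$, and we let $u_t$ be an eigenfunction of norm one.

Suppose that $\delta(t)$ is sufficiently small. Then $\nu^n$ is trivial on elliptic and parabolic elements, so it is a character of the first homology of the compactified surface. Hence
$$
\nu^n(\gamma)=e\big(\Omega(\gamma z)-\Omega(z)\big),\qquad\Omega(z)=\re\int_{i\infty}^zg,
$$
for a cusp form $g$ of weight $2$ with Petersson norm $\|g\|\asymp\max_j|\nu^n(\gamma_j)-1|$. Since $y|g(z)|\ll\|g\|$, with exponential decay in the cusps,
\begin{equation}\label{Omega}
\Omega(z)\ \ll\ \|g\|\log(2+1/y).
\end{equation}
Define $v_t\in\cH_t$ by
$$
v_t=y^{w/2}f^{w}e(\Omega)\quad(w\geq0),\qquad v_t=y^{|w|/2}\,\overline{f^{|w|}}\,e(\Omega)\quad(w<0).
$$

\begin{lm}\label{ground}
If $\delta(t)$ is sufficiently small, then $\lambda_t$ exists, $\lambda_t\asymp\delta(t)$, and
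$$
u_t=A_tv_t+E_t,\qquad|A_t|\asymp1,\quad\|E_t\|\ll\lambda_t .
$$
If moreover $\nu^n=1$, then $E_t=0$ and $s_t=1-|w|/2$.
\end{lm}

\begin{proof}
Write $v_t=v\,e(\Omega)$. Then $|v|=e^{-|w|K}$, so $\|v\|\asymp1$ by \eqref{K}. Also $|\nabla v|\ll|w|Y|v|$, and $\Delta v=\lambda'v$ with $\lambda'=\frac{|w|}2(1-\frac{|w|}2)$. This proves the last statement.

Since $\Omega$ is harmonic and $g$ decays exponentially in the cusps,
$$
|(\Delta-\lambda')v_t|\ \ll\ y|g|\,|\nabla v|+y^2|g|^2|v|\ \ll\ \delta(t)|v| .
$$
So the spectrum contains a point of size $O(\delta(t))$. By Lemma \ref{gap} this point is $\lambda_t$, and the component of $v_t$ orthogonal to $u_t$ has norm $O(\delta(t))$.
\end{proof}

\subsection*{Weyl sums}

Let $t\geq k$ and put $r=\kappa t$. When $\lambda_t$ exists, define
$$
\rho(t)\ =\ 4\pi r\int_0^\infty\!\!\int_0^1u_t(z)\,y^{s_t-1}\,\overline{e(rz)}\,dx\,dy .
$$
Applying Cauchy--Schwarz and \eqref{mult} on dyadic ranges of $y$ gives, for every $u\in\cH_t$,
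\begin{equation}\label{triv}
r\int_0^\infty\!\!\int_0^1|u(z)|\,y^{s_t-1}e^{-2\pi ry}\,dx\,dy\ \ll\ t^{1-s_t}\|u\| .
\end{equation}
Fix $\lambda_0>0$, sufficiently small in terms of $\Gamma$ and $k$. We call $t\ge k$ \emph{resonant} if $\lambda_t$ exists and is less than $\lambda_0$. Lemma \ref{ground} applies to all such $t$. Put
$$
W_X(t)\ =\ \frac1{\pi(X)}\sum_{0<c\leq X}e(t\cS(\gamma)),
$$
where the sum is over double cosets.

\begin{prop}\label{weyl}
There is a $\theta\in(0,\frac12)$ such that, uniformly for $t\geq k$,
$$
W_X(t)\ =\ B(t)\,|\rho(t)|^2X^{2s_t-2}+O(t^3X^{-\theta}),\qquad|B(t)|\asymp1 .
$$
The main term is omitted if $t$ is not resonant.
\end{prop}

\begin{proof}
We follow \cite{GS} and keep track of $t$. Put $Z(s)=\sum_{c>0}e(t\cS(\gamma))c^{-2s}$ and
$$
\cP_s(z)\ =\ \sum_{\gamma\in\Gamma_\infty\backslash\Gamma}e(-t\psi(\gamma))\,e^{-iw\arg(cz+d)}(\im\gamma z)^se(r\gamma z).
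$$
By \eqref{mult}, $\cP_s$ is bounded, uniformly in $t$, for $\re s$ in a compact subset of $(1,\infty)$. Differentiation gives
\begin{equation}\label{rec}
(\Delta-s(1-s))\,\cP_s\ =\ 4\pi r(s-w/2)\,\cP_{s+1}.
\end{equation}
By the double coset decomposition and the definition of $\cS$, the integral $\int_0^1\cP_s(z)e(-rx)\,dx$ equals
$$
y^se^{-2\pi ry}+(-1)^n\sum_{c>0}\frac{e(t\cS(\gamma))}{c^{2s}}\int_\R\frac{y^s\,e(-rx)\,e(-r/(c^2z))}{(y-ix)^{s+w/2}(y+ix)^{s-w/2}}\,dx .
$$
Integrating this against $y^se^{-2\pi ry}\,dy$ gives $\langle\cP_s,\cP_{\bar s+2}\rangle$. We insert $e(-r/(c^2z))=1+O(r/(c^2|z|))$ and use the formula
$$
\int_\R\frac{e(-rx)\,dx}{(y-ix)^{\alpha}(y+ix)^{\alpha'}}=\frac{(2\pi)^{\alpha+\alpha'}}{\Gamma(\alpha)\Gamma(\alpha')}\int_0^\infty(\xi+r)^{\alpha-1}\xi^{\alpha'-1}e^{-2\pi(2\xi+r)y}\,d\xi .
$$
The result is
\begin{gather*}
\langle\cP_s,\cP_{\bar s+2}\rangle\ =\ (-1)^nr^{-2}\mathcal G(s)Z(s)+\mathcal R(s),\\
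\mathcal G(s)\ =\ \frac{4^{-s-1}\,\Gamma(2s+1)}{\pi\,\Gamma(s+w/2)\Gamma(s-w/2+2)} .
\end{gather*}
In the strip $\frac34\leq\re s\leq2$, the remainder $\mathcal R$ is holomorphic and $O(1)$, and $|\mathcal G(s)|\asymp|s|^{-1/2}$.

Put $\theta_0=\lambda_*/3$. For $1-2\theta_0\leq\re s\leq2$, the distance from $s(1-s)$ to $[\lambda_*,\infty)$ is $\gg|s|$. By \eqref{rec} and Lemma \ref{gap}, $Z$ continues to this strip with at most one pole, a simple pole at $s_t$. At distance $\gg1$ from $s_t$ we have $Z(s)\ll t^3|s|^{1/2}$.

Unfolding gives $\rho(t)=4\pi r\langle u_t,\cP_{s_t+1}\rangle$, and \eqref{rec} at $s=s_t+1$ gives
$$
2s_t\langle u_t,\cP_{s_t+1}\rangle\ =\ 4\pi r(s_t+1-w/2)\langle u_t,\cP_{s_t+2}\rangle .
$$
The residue of $Z$ at $s_t$ is therefore
$$
R_t\ =\ \frac{(-1)^n\,s_t(s_t-w/2)}{8\pi^2\,\mathcal G(s_t)(2s_t-1)(s_t+1-w/2)}\,|\rho(t)|^2 .
$$
Now integrate $Z(s)X^{2s+1}/(s(2s+1))$ along $\re s=2$. Move the line to $\re s=1-\theta_0$ or to $\re s=1-2\theta_0$, whichever is farther from $s_t$. This gives
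\begin{equation}\label{smooth}
\int_0^X\pi(\xi)W_\xi(t)\,d\xi\ =\ \frac{R_tX^{2s_t+1}}{s_t(2s_t+1)}+O(t^3X^{3-2\lambda_0}).
\end{equation}
If $t$ is not resonant, any residue is absorbed in the error term by \eqref{triv}. Finally, take the difference of \eqref{smooth} at $X+X^{1-\lambda_0}$ and at $X$, and use \eqref{count}.
\end{proof}

The inequalities of Erd\H os--Tur\'an and of Koksma \cite[Ch.~2]{KN} now give
\begin{gather}
D_k(X)\ \ll\ X^{-\theta/4}+\sum_{\substack{h\leq X^{\theta/4}\\ hk\text{ resonant}}}\frac{|\rho(hk)|^2}{h}\,X^{2s_{hk}-2},\label{upper}\\
D_k(X)\ \gg\ |W_X(hk)|/h\qquad(h\geq1).\label{lower}
\end{gather}

\section{Proof of Theorem \ref{T1}}

\subsection*{Part (1)}
Here $\delta(hk)$ is periodic in $h$. Since $\lambda_0$ is small, $hk$ can be resonant only if $\delta(hk)=0$. In that case $u_{hk}$ is constant and $\rho(hk)=0$. The claim follows from \eqref{upper}.

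\subsection*{Part (2)}
By Part (1) we may assume that $k\Pi\not\subset\Q$. Then $\delta(hk)>0$ for all $h\geq1$.

Let $t$ be resonant, and define $\rho^\flat(t)$ like $\rho(t)$ with $v_t$ in place of $u_t$. By Lemma \ref{ground} and \eqref{triv},
\begin{equation}\label{flat}
\rho(t)\ =\ A_t\rho^\flat(t)+O(\lambda_tt^{1-s_t}).
\end{equation}
The number $m=2n\kappa$ is an integer, because $\nu^n$ is trivial on $\Gamma_\infty$, and $m\asymp t$. Put $U=e^{w\ell}e(\Omega)$ if $w\geq0$ and $U=e^{|w|\bar\ell}e(\Omega)$ if $w<0$. With $\widehat U(m,y)=\int_0^1U(z)e(-mx)\,dx$ we have
\begin{equation}\label{flat2}
\rho^\flat(t)\ \ll\ t\int_0^\infty(y+1/y)^{1/24}e^{-2\pi ry}\,|\widehat U(m,y)|\,dy .
\end{equation}
Parseval's identity does not apply directly, since $U$ changes with $m$. We therefore treat $w$ and $g$ as free parameters. We claim that, for small $\lambda$ and with $Q=2+1/y$,
\begin{equation}\label{max}
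\sum_{m\neq0}\ \sup_{|w|\leq\lambda,\ \|g\|^2\leq\lambda}|\widehat U(m,y)|^2\ \ll\ \lambda Q^{2/3}.
\end{equation}

By conjugation it suffices to consider $w\geq0$. The function $U$ is entire in the real coordinates of $g$. Give these coordinates fixed complex values of size $O(\sqrt\lambda)$. By Lemma \ref{horo}(2) and \eqref{Omega},
$$
|U|\ll Q^{O(\sqrt\lambda)},\qquad|U-1|^2\ll\lambda\,Q^{O(\sqrt\lambda)}\big(|\ell|+\log^2Q\big).
$$
Lemma \ref{horo}(3) then gives $\|U-1\|_2^2\ll\lambda Q^{1/10}$ and $\|\partial_wU\|_2^2\ll Q^{11/10}$. By \eqref{gall} on $[0,\lambda]$, Cauchy--Schwarz and Parseval,
$$
\sum_{m\ne0}\ \sup_{0\le w\le\lambda}|\widehat U(m,y)|^2\ \ll\ \lambda Q^{1/10}+\lambda^{3/2}Q^{3/5}.
$$
Cauchy's formula bounds the supremum over $g$ by an average over a product of circles of radius $\asymp\sqrt\lambda$. This proves \eqref{max}.

Each $m$ arises from $O(1)$ values of $h$. So \eqref{flat2}, \eqref{max} and Minkowski's inequality give
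\begin{equation}\label{avg}
\sum_{\substack{H\leq h<2H\\ \lambda_{hk}\leq\lambda}}|\rho^\flat(hk)|^2\ \ll\ \lambda H^{3/4}.
\end{equation}

Fix a large $H_0$. The terms $h\leq H_0$ in \eqref{upper} decay like a power of $X$. For $h>H_0$ we insert \eqref{flat} and use $1-s_t\geq\lambda_t$. By \eqref{avg}, the terms $\rho^\flat$ contribute
$$
\ll\ H_0^{-1/4}\sum_{\lambda\text{ dyadic}}\lambda X^{-\lambda}\ \ll\ H_0^{-1/4}L^{-1}.
$$
The error terms in \eqref{flat} contribute
$$
\ll\ \sum_{H_0<h\leq X}h^{-1}\lambda_{hk}^2X^{-\lambda_{hk}},
$$
summed over resonant $hk$. We have $\delta((h-h')k)\ll\lambda_{hk}+\lambda_{h'k}$. So there is a $\lambda'>0$ such that the integers $h$ with $\lambda_{hk}<\lambda'$ are more than $H_0$ apart. These $h$ contribute $\ll L^{-2}\cdot L/H_0$, and the others contribute $O(LX^{-\lambda'})$.

Hence $\limsup L\,D_k(X)\ll H_0^{-1/4}$. Letting $H_0\to\infty$ completes the proof. \qed

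\section{Proof of Theorem \ref{T2}}\label{sec:sharp}

Let $\mathcal T$ be the Teichm\"uller space of tori with three punctures $\mathfrak a_0,\mathfrak a_1,\mathfrak a_2$. We represent its points by a continuous family of lattices $\Gamma$, normalized as above, with $\mathfrak a_0$ at infinity. The markings identify these lattices with one abstract group.

Here $\kappa=3/2$. By \eqref{K}, $f^2dz$ is a differential on the torus with unitary multiplier $\nu$ and divisor $2\mathfrak a_0-\mathfrak a_1-\mathfrak a_2$. So $\nu$ corresponds to this divisor under the isomorphism between unitary characters and divisor classes of degree zero. In particular $\nu$ is continuous on $\mathcal T$, and moving $\mathfrak a_1$ alone changes $\nu$ by a local homeomorphism. Thus the points where $\nu$ has finite order are dense, while for each $n\geq1$ the set where $\nu^n=1$ is nowhere dense.

The lattices equal to their own commensurator contain an open dense subset $\mathcal T'$ of $\mathcal T$. This follows from three known facts.
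\begin{itemize}
\item Arithmetic lattices of given covolume form finitely many conjugacy classes \cite{Bo}.
\item A non-arithmetic lattice has finite index in its commensurator \cite[Ch.~IX]{Ma}.
\item For a signature outside Singerman's list, such as ours, the non-maximal groups lie in a closed nowhere dense subset of Teichm\"uller space \cite{Gr,Si}.
\end{itemize}
Let $g_\Gamma=\sum a_\Gamma(m)e(mz)$ be the cusp form of weight $2$ with $a_\Gamma(1)=1$. It depends continuously on $\Gamma$.

\begin{lm}\label{ratner}
If $\Gamma\in\mathcal T'$ and $M\geq1$, then $a_\Gamma(m)\neq0$ for some multiple $m$ of $M$.
\end{lm}

\begin{proof}
Let $G=\mathrm{PSL}(2,\R)$, let $\tilde g$ be the lift of $g_\Gamma$ to $\Gamma\backslash G$, and put $n_j=\bsm1&j/M\\&1\esm$. If the claim fails, then $\sum_{j=1}^M\tilde g(n_j\sigma)=0$ for all $\sigma\in G$.

By Ratner's theorem \cite{Ra}, the closure of the diagonal $G$-orbit of $(\Gamma n_j)_j$ in $(\Gamma\backslash G)^M$ is a finite-volume orbit of a connected group containing the diagonal. Such a group is a product of diagonals over a partition of the factors. If $i\neq j$ were in the same block, $n_in_j^{-1}$ would commensurate $\Gamma$, which is impossible for $\Gamma\in\mathcal T'$. So the orbit is dense, and $\sum_j\tilde g(\sigma_j)=0$ for all $\sigma_1,\dots,\sigma_M$. This makes $\tilde g$ constant, a contradiction.
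\end{proof}

\begin{lm}\label{near}
Let $\Gamma_0\in\mathcal T'$ be a point where $\nu$ has finite order. There are $n\geq1$ and $c_0>0$ with the following property. In every neighbourhood of $\Gamma_0$, and for every $X_0$, one can find $\Gamma$ and $X>X_0$ with $|W_X(2n)|\geq c_0/\log X$, where $X$ is not a lower left entry of $\Gamma$.
\end{lm}

\begin{proof}
By Lemma \ref{ratner} we can choose $n$ such that $\nu^n=1$ at $\Gamma_0$ and $a_{\Gamma_0}(3n)\neq0$. Take $t=2n$, so that $w=0$ and $r=3n$. Let $\Gamma$ tend to $\Gamma_0$ through points where $\nu^n\neq1$. Then $g=\alpha g_\Gamma$, where $\alpha\neq0$ tends to $0$.

For $w=0$, the constants in Lemmas \ref{gap} and \ref{ground}, in \eqref{triv} and in \eqref{smooth} are locally uniform on $\mathcal T$. Indeed, they depend only on the generators, on $g_\Gamma$, on a lower bound for the spectral gap, and on the constants in \eqref{mult} and in $\pi(X)\ll X^2$. The last two are absolute. The gap is locally bounded below because nearby surfaces are uniformly bi-Lipschitz equivalent.

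We thus have $\lambda_t\asymp|\alpha|^2$ and, by \eqref{Omega},
$$
v_t\ =\ 1+2\pi i\,\Omega+O\big(|\alpha|^2\log^2(2+1/y)\big).
$$
The $r$-th Fourier coefficient of $2\pi i\,\Omega$ is $\alpha\,a_\Gamma(r)e^{-2\pi ry}/(2r)$. So \eqref{flat} gives $|\rho(t)|\asymp|\alpha|$.

Put $X_1=\exp(|\alpha|^{-2})$. By \eqref{smooth},
$$
\Big|\int_{X_1}^{2X_1}\pi(X)W_X(t)\,dX\Big|\ \gg\ \frac{X_1^3}{\log X_1}.
$$
Hence $|W_X(t)|\gg1/\log X$ on a subset of $[X_1,2X_1]$ of positive measure.
\end{proof}

For $j\geq1$, let $\mathcal O_j$ be the set of $\Gamma\in\mathcal T$ such that
$$
|W_X(2n)|/n\ >\ j\,\omega(X)/\log X
$$
for some $n\geq1$ and some $X>j$ that is not a lower left entry of $\Gamma$. This set is dense by Lemma \ref{near}. It is also open: for such $X$ the finite set of double cosets with $c\leq X$ is locally constant, and
$$
e(2n\cS(\gamma))\ =\ (-1)^n\,e(3n(a+d)/c)\,\nu(\gamma)^{-n}
$$
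is continuous on $\mathcal T$. By Baire's theorem some $\Gamma$ lies in every $\mathcal O_j$. Now \eqref{lower} with $k=1$ proves the theorem. \qed

\medskip
For each lattice constructed in Lemma \ref{near}, Proposition \ref{weyl} gives $|W_X(2n)|\asymp X^{2s_t-2}$, with $s_t$ as close to $1$ as we wish. These are the counterexamples to \cite[Thm.~4.1]{Bu2} mentioned in the introduction.

\section{Proof of Theorem \ref{T3}}

Now $\Pi=\frac1N\Z$ for an even integer $N$, and $N\kappa\in\N$. Since $\nu$ has finite order, the resonant frequencies are the numbers $t=Nj+w\ge k$ with $j\geq1$ and $|w|$ below a small constant. For these we have $\nu^n=1$. So $u_t=A_tv_t$ and $2s_t-2=-|w|$.

If $w\leq0$, then $v_t$ has no positive frequencies, and $\rho(t)=0$. If $w>0$, then
$$
\rho(t)=A_t\,\rho_m(w),\qquad\text{where}\quad m=N\kappa j,\quad e^{w\ell(z)}=\sum_{m\geq0}\rho_m(w)e(mz).
$$
By Proposition \ref{weyl} and \eqref{lower} there is a $c_0>0$ such that, for large $X$,
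\begin{equation}\label{low2}
D_k(X)\ \geq\ c_0\frac{|\rho_m(w)|^2}{h}-O(h^2X^{-\theta})\qquad\text{if }hk=Nj+w,\ \ 0<w\leq\frac1L .
\end{equation}

\subsection*{Part (1)}

\begin{lm}\label{sparse}
Let $0<\lambda<\frac12$ and $H\in\N$. Let $\cM\subset[H,2H)$ be a set of $\alpha H\geq1$ integers. Then
$$
\frac1H\sum_{m\in\cM}\ \sup_{\lambda\leq w\leq2\lambda}|\rho_m(w)|^2\ \ll\ \lambda^2H^{4\lambda}\min\Big(\alpha\log^2\frac2\alpha,\ (\lambda H)^{-1/2}\Big).
$$
\end{lm}

\begin{proof}
Take $y=1/H$. Differentiating $e^{w\ell}$ in $z$ gives
$$
|\rho_m(w)|\ \ll\ \lambda\,\Big|\int_0^1y\ell'(z)\,e^{w\ell(z)}e(-mx)\,dx\Big| .
$$
By Lemma \ref{horo}, the integrand is $O(H^{2\lambda}Ye^{-2\pi\kappa\lambda Y})$. Let $0<R\leq\infty$. The part of the integral where $Y>R$ is $O(H^{2\lambda}\log(2+H/R))$, and it vanishes if $R=\infty$.

Call the remaining part $I_m(w)$, and put $R'=\min(R,1/\lambda,H)$. Parseval's identity and Lemma \ref{horo} give
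$$
\sum_m|I_m(w)|^2\ll H^{4\lambda}R',\qquad\sum_m|I_m'(w)|^2\ll H^{4\lambda}\lambda^{-2}\|\ell\|_2^2\ll H^{1+4\lambda}\lambda^{-2}.
$$
By \eqref{gall}, $\sum_m\sup_w|I_m(w)|^2\ll H^{4\lambda}(R'H)^{1/2}$. The choices $R=\alpha^2H$ and $R=\infty$ give the two bounds.
\end{proof}

Fix a small dyadic $\lambda$, and consider the terms of \eqref{upper} with $\lambda<w\leq2\lambda$. They correspond to points $(h,w)$ of the lattice $\{(h,hk-Nj):h,j\in\Z\}$, which has covolume $N$. Distinct terms have distinct indices $m\asymp h$. For dyadic $H$, suppose that there are $\alpha H\ge1$ terms with $m\in[H,2H)$. Their points lie in a rectangle $[0,CH]\times[0,2\lambda]$, with $C$ constant. There are two cases.

Suppose first that the lattice points in this rectangle are not collinear. By Pick's theorem there are $O(\lambda H)$ of them. So $\alpha\ll\lambda$ and $H\gg1/\lambda$. Summed over such $H$, the minimum in Lemma \ref{sparse} gives $O(\lambda\log^3(1/\lambda))$.

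Suppose next that they are collinear. Let $(q,w_q)$ be the lattice point in $(0,\infty)\times[0,2\lambda]$ with least abscissa $q=q(\lambda)$. Then our points are multiples $i\cdot(q,w_q)$ with $\lambda<iw_q\leq2\lambda$. Hence $H\asymp q\lambda/w_q$, which leaves $O(1)$ values of $H$, and $\alpha\ll1/q$.

In \eqref{upper} we have $H^{4\lambda}\ll X^{\lambda/2}$. Therefore
$$
D_k(X)\ \ll\ X^{-\theta/4}+\sum_{\lambda\text{ small, dyadic}}\lambda^2X^{-\lambda/2}\Big(\frac{\log^22q(\lambda)}{q(\lambda)}+\lambda\log^3\frac1\lambda\Big).
$$
Since $0<\{q(\lambda)k\}\leq2\lambda$, we have $q(\lambda)\to\infty$ as $\lambda\to0$. So the bracket tends to $0$, and the sum is $o(L^{-2})$. Moreover $q(\lambda)\gg\lambda^{-1/\tau(k)+\eps}$, so the sum is $O(L^{-2-1/\tau(k)+2\eps})$. This proves Part (1).

\subsection*{Part (2)}

Expand $e^{w\ell}$ to first order at height $y=1/m$. Lemma \ref{horo} gives
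\begin{equation}\label{lin}
\rho_m(w)\ =\ wb_m+O(w^2m)\qquad(0<w\leq1/m).
\end{equation}
We need to know that $b_m$ is not always small along the multiples of a given integer.

\begin{lm}\label{bm}
There is a constant $C$ such that, for $Q\in\N$ and $J\geq C\log2Q$,
$$
\sum_{j\geq1}|b_{jQ}|\,e^{-2\pi j/J}\ \gg\ J .
$$
In particular $|b_{jQ}|\gg1$ for some $j\ll\log^22Q$.
\end{lm}

\begin{proof}
Fix an element of $\Gamma$ with $c>0$, and let $z=-d/c+i/(QJ)$. Then $Y(z)\geq QJ/c^2$. By Lemma \ref{horo}(2),
$$
\re\sum_{j\geq1}b_{jQ}\,e(jQz)=\frac1Q\sum_{l=0}^{Q-1}\re\ell\Big(z+\frac lQ\Big)\leq\log(QJ)-\frac{2\pi\kappa J}{c^2}+O(1).
$$
This gives the first claim. For the second, take $J=C\log2Q$ with $C$ large. The terms with $j>J^2$ are then negligible, since $b_n\ll\log2n$.
\end{proof}

Let $q$ be large with $\{qk\}\leq q^{-1-\eps}$. Take $j$ from Lemma \ref{bm} with $Q=N\kappa\lfloor qk\rfloor$, and put $h=Njq$. The corresponding parameters are $m=jQ$ and $w=Nj\{qk\}$. We have $wm\asymp wh=o(1)$, so $|\rho_m(w)|\gg w$ by \eqref{lin}. Taking $L=1/w$ in \eqref{low2} gives
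\begin{equation}\label{low3}
D_k(X)\ \gg\ \frac1{L^2\,q\log^2q}\qquad\text{for some $X$ with}\quad L\ \gg\ \frac1{\{qk\}\log^2q}.
\end{equation}
If $1<\tau'<\tau(k)$, then $\{qk\}\leq q^{-\tau'}$ for infinitely many $q$. So \eqref{low3} gives $\beta(k)\leq2+1/\tau'$. With Part (1), this proves the first assertion.

Given $\omega$, choose $\eps_q\in(0,q^{-2})$ so small that $\omega(X)\leq q^{-2}$ whenever $L\geq1/(q\eps_q)$. By Baire's theorem there is an irrational $k>0$ with $\{qk\}<\eps_q$ for infinitely many $q$. For this $k$, \eqref{low3} shows that $L^2D_k(X)/\omega(X)$ is unbounded.

\subsection*{Part (3)}

By Lemma \ref{horo}(3), $\sum|b_n|^2e^{-4\pi ny}\ll1/y$. Combine this with Lemma \ref{bm} for $Q=N\kappa$ and with Cauchy--Schwarz. It follows that $|b_{N\kappa j}|\gg1$ for all $j$ in a set $\mathcal N$ of positive lower density. After shrinking $\mathcal N$ we may also assume that Euler's function satisfies $\varphi(j)\gg j$ on $\mathcal N$.

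Since $\sum_{j\in\mathcal N}1/j=\infty$, the Duffin--Schaeffer theorem \cite[Thm.~2.5]{Ha} applies. For almost every $k$ and every $\eps>0$, it gives infinitely many solutions of $|h-jN/k|<\eps/j$ with $j\in\mathcal N$. By Cassels' lemma \cite[Lm.~2.1]{Ha}, replacing each interval by one of its halves does not change the measure of the limsup set. So we may require
$$
0\ <\ w=hk-Nj\ <\ \eps k/j .
$$
For small $\eps$, \eqref{lin} gives $|\rho_m(w)|\gg w$. Take $L=1/w\gg h$ in \eqref{low2}. Then $D_k(X)\gg L^{-3}$. As $\tau(k)=1$ for almost every $k$, Part (1) gives $\beta(k)=3$. \qed

\section{Proof of Theorem \ref{T4}}

Here $N=12$, $hk=12m+w$ and $b_n=-2\sum_{d\mid n}d^{-1}$. If $k$ is badly approximable, $wm$ is bounded below and \eqref{lin} is not enough. We replace it by an approximation of Hardy--Ramanujan type. Let $J_1$ be the Bessel function and $\mu$ the M\"obius function. Put
\begin{gather*}
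\cJ(\xi)=\frac{J_1(2\xi)}{\xi}=\sum_{j\geq0}\frac{(-\xi^2)^j}{j!\,(j+1)!},\qquad
\Phi(\xi)=\sum_{l\geq1}\frac{\mu(l)}{l^2}\cJ\Big(\frac\xi l\Big),\\
\cA(m,\xi)=\sum_{d\mid m}\frac1d\,\Phi\Big(\frac\xi d\Big).
\end{gather*}

\begin{lm}\label{bessel}
Let $m\geq2$ and $0<w\leq1/\log m$, and put $\xi=\sqrt{2\zeta(2)wm}$. Then
$$
\rho_m(w)\ =\ -2\zeta(2)\,w\,\big(\cA(m,\xi)+O(wm^{6/7})\big).
$$
\end{lm}

\begin{proof}
Let $R_c(n)=\sum_{d\mid(c,n)}d\,\mu(c/d)$ be the Ramanujan sum. Then
$$
b_n=-2\zeta(2)\sum_{c\geq1}\frac{R_c(n)}{c^2},\qquad\cA(m,\xi)=\sum_{c\geq1}\frac{R_c(m)}{c^2}\cJ\Big(\frac\xi c\Big).
$$
Take $y=1/m$ and $Q=m^{1/6}$. For a reduced fraction $a/c$ put $v=-2\pi i(z-a/c)$. Truncating the first series at $c\leq Q$ changes $b_n$ by $O(Q^{-1}\sum_{d\mid n}1)$. It therefore changes $\ell$ by $O(m^{1/3}\log^2m)$ in the norm $\|\cdot\|_2$. The truncated function is
$$
-2\zeta(2)\sum_{\substack{a/c\bmod1\\ c\leq Q}}\frac1{c^2(e^{v}-1)} .
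$$
Define $\ell^*=-2\zeta(2)/(c^2v)$ on each of the disjoint arcs $|x-a/c|<1/(2Q^2)$ with $c\leq Q$, and $\ell^*=0$ elsewhere. The truncated function differs from $\ell^*$ by $O(Q^2\log m)$. Hence $\|\ell-\ell^*\|_2\ll m^{1/3}\log^2m$.

Let $F(u)=e^u-1-u$. Then $|F(u)-F(u')|\ll|u-u'|(|u|+|u'|)$ when $\re u$ and $\re u'$ are bounded above. This applies to $w\ell$ and $w\ell^*$, by Lemma \ref{horo}(2). Since $\|\ell\|_2\ll m^{1/2}$, we obtain
\begin{align*}
\rho_m(w)-wb_m\ &=\ \int_0^1F(w\ell)\,e(-mz)\,dx\\
&=\ \int_0^1F(w\ell^*)\,e(-mz)\,dx+O(w^2m^{6/7}).
\end{align*}
Extending the integral over each arc to $\R$ costs $O(w^2Q^2)$ in total. For $j\geq2$ we have $\int_\R v^{-j}e^{mv}\,dx=m^{j-1}/(j-1)!$. So the extended integrals add up to
$$
-2\zeta(2)\,w\sum_{c\leq Q}\frac{R_c(m)}{c^2}\Big(\cJ\Big(\frac\xi c\Big)-1\Big).
$$
Since $\cJ(u)-1\ll u^2$, including the terms $c>Q$ costs $O(w^2m/Q^2)$. Adding $wb_m$ gives the lemma.
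\end{proof}

\begin{lm}\label{Phi}
The function $\Phi$ is continuous, $\Phi(0)=1/\zeta(2)$, and $\xi\Phi(\xi)\to0$ as $\xi\to\infty$.
\end{lm}

\begin{proof}
Only the last claim needs proof. We have $\xi\Phi(\xi)=\sum_l\mu(l)l^{-1}J_1(2\xi/l)$ and $J_1(u)\ll\min(u,u^{-1/2})$. The terms with $l$ outside $[\xi/T,\xi T]$ contribute $O(T^{-1/2})$. For fixed $T$ the other terms contribute $o(1)$, by partial summation and the prime number theorem.
\end{proof}

So the divisors of $m$ well above $\xi$ contribute positively to $\cA(m,\xi)$, while each divisor well below $\xi$ contributes $o(1/\xi)$. We use a sieve to produce a gap between these two kinds.

\begin{prop}\label{select}
Let $0<\eps<1/25$, and let $q$ be a sufficiently large denominator of a convergent to $k/12$. There are $h,m\geq1$ such that $w=hk-12m$ satisfies
$$
h\ll q^{1+\eps},\qquad0<w\ll q^{-1+\eps},\qquad|\rho_m(w)|\gg q^{-1-\eps}.
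$$
\end{prop}

\begin{proof}
The vectors $(h/q,\ q(hk-12m))$, with $h,m\in\Z$, form a lattice of covolume $12$. The convergent provides a primitive vector of length $\asymp1$, so all nonzero vectors have length $\gg1$. Hence there are $O(q^{\eps/2})$ nonzero vectors of length at most $q^{\eps/4}$, and each has $0<|m|\leq q^2$. We can therefore choose a prime $P\in[q^\eps,2q^\eps]$ that divides none of these $m$.

The sublattice defined by $P\mid m$ has covolume $12P$ and minimum $\gg P^{1/4}$. It has a basis $\mathbf v_1,\mathbf v_2$ of vectors of length $O(P^{3/4})$. Their $m$-coordinates are $Pm_1$ and $Pm_2$, with $(m_1,m_2)=1$.

By Brun's sieve (see \cite{Iw2} for a sharper result) there is an absolute constant $C$ with the following property. If at most one residue class is removed modulo each prime $p\leq P_0$, then every interval of length $P_0^C$ still contains an integer. Take $P_0^C=P^{1/25}$. In any square of side $P^{1/25}$ in the $(j_1,j_2)$-plane, we first choose $j_2$ free of primes $\leq P_0$. We can then choose $j_1$ so that $j_1m_1+j_2m_2$ is free of such primes.

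Put $R=P^{4/5}$. We obtain such a vector $j_1\mathbf v_1+j_2\mathbf v_2$ within distance $O(P^{3/4+1/25})=o(R)$ of the point $(R,R)$. Its parameters satisfy
$$
h_0\asymp m_0\asymp Rq,\qquad w_0\asymp R/q,\qquad\xi_0=\sqrt{2\zeta(2)w_0m_0}\asymp R .
$$
Moreover $P\mid m_0$, and all prime factors of $m_0$ exceed $P_0$. So the number of divisors of $m_0$ is at most a constant $T=T(\eps)$.

Start at $P$ and pass down through the divisors of $m_0$. We reach a divisor $d_0\in[P^{9/10},P]$ such that no divisor lies in $[d_0P^{-1/(10T)},d_0)$.

Fix $\xi_*>0$ with $\Phi\geq\frac12$ on $[0,\xi_*]$. Since $d_0/\xi_0\gg P^{1/10}$, there is a prime $p\nmid m_0$ with
$$
\tfrac12\,\xi_*d_0\ \leq\ p\,\xi_0\ \leq\ \xi_*d_0 .
$$
The divisors of $pm_0$ are the numbers $d$ and $pd$ with $d\mid m_0$. Hence
$$
\cA(pm_0,p\xi_0)-\frac1p\,\cA(m_0,\xi_0)\ =\ \sum_{d\mid m_0}\frac1d\,\Phi\Big(\frac{p\xi_0}d\Big).
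$$
On the right, the terms with $d\geq d_0$ are positive and add up to at least $1/(2d_0)$. By Lemma \ref{Phi} and the choice of $d_0$, each of the at most $T$ other terms is $o(1/d_0)$. So $|\cA(jm_0,j\xi_0)|\gg1/P$ for $j=1$ or for $j=p$.

Take $(h,m,w)=j\cdot(h_0,m_0,w_0)$. Since $jR\ll P$, we have $h\ll Pq$ and $1/q\ll w\ll P/q$. The error term in Lemma \ref{bessel} is
$$
wm^{6/7}\ \ll\ P^2q^{-1/7}\ =\ o(1/P),
$$
because $3\eps<1/7$. Therefore $|\rho_m(w)|\gg w/P\gg q^{-1-\eps}$.
\end{proof}

Proposition \ref{select} and \eqref{low2} give
\begin{equation}\label{final}
D_k(X)\ \gg\ q^{-3-3\eps}\qquad\text{for}\quad q^{1/2}\leq L\leq q^{1-2\eps}.
\end{equation}
Take $L=q^{1-2\eps}$, let $q\to\infty$, and then let $\eps\to0$. This shows that $\beta(k)\leq3$ for every irrational $k$. With Parts (1) and (2) of Theorem \ref{T3}, we obtain $\beta(k)=2+1/\tau(k)$ in all cases.

Finally, suppose that $\tau(k)=\tau(-k)=1$. Then consecutive denominators $q<q'$ of convergents to $k/12$ satisfy $q'=q^{1+o(1)}$. For any large $X$, apply \eqref{final} with the least denominator $q$ such that $q^{1-2\eps}\geq L$. This gives $D_k(X)\geq L^{-3-O(\eps)}$. Part (1) of Theorem \ref{T3} is the matching upper bound. \qed

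\end{document}
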